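\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{statementA}{Statement A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Bilinear spherical means over fractal sets of radii]{A short proof of the maximal bounds for bilinear spherical means over fractal sets of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in a larger range of exponents, of the $L^{p_1}\times L^{p_2}\to L^p$ estimates of Choudhary, Shen and Shrivastava for the bilinear spherical maximal function over a set of radii $E$ of given upper Minkowski dimension. The tools are Fourier inversion in the squared radius, the Hausdorff--Young inequality and one Calder\'on--Zygmund argument. When $p_1=1$ or $p_2=1$, the strong type estimate originally asserted is known to be false in general. There we prove the sharp Lorentz substitute and determine the sets $E$ for which the strong type holds.
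\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $d\ge2$ and $t>0$, let $A_tf(x)$ be the mean of $f$ over the sphere of radius $t$ about $x\in\R^d$. For a set of radii $E\subset\R_+$, put $M_Ef=\sup_{t\in E}|A_tf|$. The operator $M_{full}=M_{\R_+}$ is bounded on $L^p$ exactly when $p>\frac d{d-1}$. This is due to Stein \cite{St} for $d\ge3$ and to Bourgain \cite{Bo} for $d=2$. Thinner sets of radii allow smaller $p$, and Seeger, Wainger and Wright \cite{SWW} expressed the critical exponent through the following quantity.

\begin{definition}
Write $E_k=E\cap[2^{-k},2^{-k+1}]$, and let $N(T,\delta)$ be the least number of intervals of length $\delta$ that cover $T$. The upper Minkowski dimension of $E$ is
\[
\beta=\limsup_{\delta\to0}\,\sup_{k\in\Z}\frac{\log(1+N(2^kE_k,\delta))}{\log(1+\delta^{-1})}\in[0,1].
\]
\end{definition}

We use only the following consequence: for every $\gamma>\beta$,
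\begin{equation}\label{cover}
N(2^kE_k,\delta)\le C_\gamma\,\delta^{-\gamma},\qquad k\in\Z,\quad 0<\delta\le1 .
\end{equation}

\subsection{The bilinear maximal function}
Let $\sigma$ be normalized surface measure on $\mathbb S^{2d-1}\subset\R^d\times\R^d$, and set
\begin{gather*}
\A_t(f_1,f_2)(x)=\int_{\mathbb S^{2d-1}}f_1(x-ty)f_2(x-tz)\,d\sigma(y,z),\\
\M_E(f_1,f_2)=\sup_{t\in E}|\A_t(f_1,f_2)|.
\end{gather*}
We write $\M_{full}$ when $E=\R_+$ and $\M_{lac}$ when $E=2^{\Z}$. Throughout, $\frac1p=\frac1{p_1}+\frac1{p_2}$.

For $d\ge2$, Jeong and Lee \cite{JL} used the slicing formula
\begin{equation}\label{slicing}
\A_t(f_1,f_2)(x)=c_d\int_{|y|<1}f_1(x-ty)\,A_{t\sqrt{1-|y|^2}}f_2(x)\,(1-|y|^2)^{\frac{d-2}2}\,dy
\end{equation}
to bound $\M_{full}$ for $p_1,p_2>1$ and $p>\frac d{2d-1}$. For $d=1$ the range is $p_1,p_2>2$; see \cite{CZ,DR}. The operator $\M_{lac}$ is bounded for all $p_1,p_2>1$, by Christ and Zhou \cite{CZ} for $d=1$ and by Borges and Foster \cite{BF} for $d\ge2$. Borges, Foster and Ou \cite{BFO} obtained smoothing estimates for fractal sets of radii. Choudhary, Shen and Shrivastava \cite{CSS} then gave a range of exponents, depending on $\beta$, which goes beyond that of $\M_{full}$. To state it, let
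\[
a=\min\Big\{\frac{\beta}{2d-2+\beta},\frac1{2d}\Big\},\qquad
b=\begin{cases}\min\big\{\frac{\beta}{d-3+\beta},\frac1d\big\},&d\ge4,\\[2pt] \frac1d,&d=2,3,\end{cases}
\]
and let $O=(0,0)$, $A=(1,0)$, $B=(0,1)$, $P=(1-a,1-a)$, $Q=(1,1-b)$, $R=(1-b,1)$.

\begin{statementA}[{\cite[Theorem 2.1]{CSS}}]
Let $d\ge2$. Then $\M_E:L^{p_1}\times L^{p_2}\to L^p$ whenever $(\frac1{p_1},\frac1{p_2})$ lies in the closed convex polygon $OAQPRB$, with the points $A,B$ and the closed segments $PQ,PR$ removed.
\end{statementA}

One part of this statement needs correction. Vergara \cite{V} showed that $\M_{lac}$ and $\M_{full}$ are never of strong type when $p_1=1$ or $p_2=1$. Thus Statement~A is false for general $E$ on the open segments $AQ$ and $BR$. For these two operators he also found the sharp Lorentz estimates when $p_1=1$ and $\frac d{d-1}<p_2<\infty$.

We prove Statement~A at all of its other points. On $AQ$ and $BR$ we prove it for exactly those $E$ for which it is true, and we obtain the best Lorentz estimate for all the remaining $E$.

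\section{Main results}\label{sec:results}

Our range of exponents $1\le p_1,p_2\le\infty$ is described by one inequality:
\begin{equation}\label{range}
\frac d{p_1'}+\frac d{p_2'}>\theta+(1-\theta)\beta,\qquad\text{where }\ 
\theta=\min\Big\{1,\,\max\Big\{\frac2{p_1'},\frac2{p_2'}\Big\}\Big\}.
\end{equation}
Here a prime denotes the conjugate exponent.

\begin{theorem}\label{main}
Let $d\ge2$, let $\emptyset\neq E\subset\R_+$ have upper Minkowski dimension $\beta$, and assume \eqref{range}.
\begin{enumerate}
\item If $p_1,p_2>1$, then $\M_E:L^{p_1}\times L^{p_2}\to L^p$.
\item If $p_1=1$ and $p_2<\infty$, then $\M_E:L^1\times L^{p_2,r}\to L^{p,r}$ for $0<r\le\infty$. In particular, $\M_E:L^1\times L^{p_2}\to L^{p,p_2}\subset L^{p,\infty}$.
\item If $p_1=1$ and $p_2<\infty$, then $\M_E:L^1\times L^{p_2}\to L^p$ if and only if $E$ lies in a compact subset of $(0,\infty)$. For all other $E$, the bound $L^1\times L^{p_2}\to L^{p,r}$ fails for every $r<p_2$.
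\end{enumerate}
Parts \textup{(2)} and \textup{(3)} also hold with the two inputs interchanged.
\end{theorem}

Let us check that \eqref{range} covers all exponents in Statement~A. Let $\Delta(a,b)$ be the union of the closed, possibly degenerate, triangle with vertices $(1,1)$, $(1-a,1-a)$, $(1,1-b)$ and its reflection in the diagonal. Since $2a\le b$, the range in Statement~A is $[0,1]^2\setminus(\Delta(a,b)\cup\{A,B\})$. Now \eqref{range} holds if some $p_i>2$, and for $p_1\le p_2\le2$ it reads $\frac d{p_1'}+\frac{d-2+2\beta}{p_2'}>\beta$. So it fails exactly on $\Delta(\tilde a,\tilde b)$, where
\[
\tilde a=\frac\beta{2d-2+2\beta},\qquad \tilde b=\frac\beta{d-2+2\beta}\quad\big(\tilde b=\tfrac12\text{ if }d=2\big).
\]
Since $\beta\le1$, we have $\tilde a\le a$ and $\tilde b\le b$. Hence $\Delta(\tilde a,\tilde b)\subset\Delta(a,b)$. The inclusion is strict for $0<\beta<1$. We do not claim that \eqref{range} is optimal for such $\beta$.

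The paper \cite{CSS} also contains a one-dimensional result, which has a separate short proof.

\begin{theorem}\label{main2}
Let $d=1$ and let $E\subset\R_+$ have upper Minkowski dimension $\beta$. If $p>1$ and $2\beta<p_1,p_2\le\infty$, then $\M_E:L^{p_1}\times L^{p_2}\to L^p$.
\end{theorem}

This contains \cite[Theorem 2.2]{CSS}. The range there is the convex hull of $O$, $(c,0)$, $(\frac12,\frac12)$, $(0,c)$, where $c=\min\{1,\frac1{2\beta}\}$, with the two closed edges through $(\frac12,\frac12)$ removed.

Taking $\beta=0$ in Theorem~\ref{main} gives the corrected form of \cite[Theorem 2.3]{CSS} and extends it to $d=3$.

\begin{corollary}
If $d\ge3$, $p_1=1$ and $1<p_2<\infty$, then $\M_{lac}:L^1\times L^{p_2}\to L^{p,p_2}$.
\end{corollary}

At $p_1=p_2=1$ even the weak type fails, as shown by Lee, Li, Wen and Wu \cite{LLWW}.

\subsection*{Methodology of proofs}
The proof in \cite{CSS} splits both inputs in frequency, expands a Bessel function, and applies the multiplier decomposition of Heo, Hong and Yang \cite{HHY} together with square functions in $t$. Two Calder\'on--Zygmund arguments for each pair of frequencies and a bilinear real interpolation follow. We proceed instead as follows.
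\begin{itemize}
\item We decompose the kernel $\delta(t^2-|y|^2-|z|^2)$ in its one scalar argument. Fourier inversion in that argument separates $t$, $y$ and $z$, and $t$ survives only in a factor of modulus one. The decay estimate for the maximal function is then the Hausdorff--Young inequality. This is the main simplification. The identity is the Euclidean form of the first step of the circle method, used for discrete spherical means in \cite{MSW,AP}. It also appears in \cite{LLWW}, in the proof of a lower bound.
\item We interpolate this decay with an $L^1\times L^1$ estimate that loses the covering number of $E$. This scheme is taken from \cite{CSS}. The $L^1\times L^1$ estimate for a single radius is due to Iosevich, Palsson and Sovine \cite{IPS}.
\item We sum the pieces at unit scale, and only then apply a Calder\'on--Zygmund argument, once, to $\M_E$ itself. The bad functions are sorted by side length as in \cite{CZ,CSS}. The gain from their cancellation is a form of the continuity estimates of \cite{La,BFOPZ}. The outcome is a distributional inequality that yields the strong and Lorentz bounds together.
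\end{itemize}
Apart from \eqref{slicing}, the proof of Theorem~\ref{main} uses only textbook results, with one exception. On the boundary segments in dimension two, where the range is that of $\M_{full}$, we use Bourgain's theorem.

\subsection*{Organization of the paper}
Section~\ref{sec:kernel} sets up the decomposition, and Section~\ref{sec:local} treats radii in $[1,2]$. Theorem~\ref{main} is proved in Section~\ref{sec:global} and Theorem~\ref{main2} in Section~\ref{sec:line}. We write $M_{HL}$ for the uncentered Hardy--Littlewood maximal operator over cubes, and $M_qf=(M_{HL}|f|^q)^{1/q}$. Implicit constants depend on $d$, $E$ and the exponents. Until Section~\ref{sec:line} we assume $d\ge2$.

\section{Decomposition of the kernel}\label{sec:kernel}

Since $|\A_t(f_1,f_2)|\le\A_t(|f_1|,|f_2|)$, monotone convergence lets us assume that $f_1,f_2$ are bounded Borel functions with compact support. By \eqref{slicing}, both marginals of $\sigma$ have a bounded density. Therefore
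\begin{equation}\label{trivial}
|\A_t(f_1,f_2)(x)|\lesssim\|f_2\|_\infty\,t^{-d}\int_{B(x,t)}|f_1|\lesssim\|f_2\|_\infty M_{HL}f_1(x),
\end{equation}
and likewise with $f_1,f_2$ interchanged. Approximating $f_1,f_2$ in $L^1$ by uniformly bounded continuous functions, we see from \eqref{trivial} that $\A_t(f_1,f_2)(x)$ is continuous in $(x,t)$.

Fix $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\int\varphi=1$ and $\int u^n\varphi(u)\,du=0$ for $1\le n<d$. Put
\[
\psi(u)=\varphi(u)-\tfrac12\varphi(\tfrac u2),\qquad \psi_0=\varphi,\qquad \psi_j(u)=2^j\psi(2^ju)\quad(j\ge1).
\]
Then $\psi_j$ is supported in $[-2^{-j},2^{-j}]$, and $\widehat\psi(\tau)=\widehat\varphi(\tau)-\widehat\varphi(2\tau)=O(|\tau|^d)$. For $1\le t\le2$ define
\[
\A^j_t(f_1,f_2)(x)=\iint\psi_j\big(t^2-|x-y|^2-|x-z|^2\big)f_1(y)f_2(z)\,dy\,dz .
\]
The kernel vanishes unless $|x-y|,|x-z|<3$, and it is Lipschitz in $(y,z)$ with constant $O(2^{2j})$. The sum of the $\psi_j$ telescopes, so polar coordinates in $\R^{2d}$ give, with a constant $c>0$,
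\[
\sum_{j=0}^n\A^j_t(f_1,f_2)(x)=c\int_0^\infty2^n\varphi\big(2^n(t^2-s)\big)\,s^{d-1}\A_{\sqrt s}(f_1,f_2)(x)\,ds .
\]
By continuity this tends to $c\,t^{2d-2}\A_t(f_1,f_2)(x)$ as $n\to\infty$. Hence, for $T\subset[1,2]$,
\begin{equation}\label{deco}
\M_T(f_1,f_2)\lesssim\sum_{j\ge0}\M^j_T(f_1,f_2),\qquad \M^j_T(f_1,f_2):=\sup_{t\in T}|\A_t^j(f_1,f_2)| .
\end{equation}

\section{Estimate for the local maximal operator}\label{sec:local}

Fix a pair $(q_1,q_2)\in[1,2]^2$ satisfying \eqref{range}, and let $\theta=\max\{2/q_1',2/q_2'\}$. Then $0<\theta\le1$, because \eqref{range} fails at $(1,1)$. Choose $\gamma>\beta$ so close to $\beta$ that
\[
\eta:=\frac d{q_1'}+\frac d{q_2'}-\theta-(1-\theta)\gamma>0 .
\]
In this section $T$ is any one of the sets $2^kE_k\subset[1,2]$, and $I$ is a dyadic cube of side $1$. No constant depends on $k$ or $I$.

\begin{lemma}\label{decay}
For $j\ge1$ and $1\le r_1,r_2\le2$,
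\[
\|\M_T^j(f_1,f_2)\|_{L^1(I)}\lesssim2^{j(1-d/r_1'-d/r_2')}\|f_1\|_{r_1}\|f_2\|_{r_2}.
\]
\end{lemma}

\begin{lemma}\label{growth}
For $j\ge0$, we have $\|\M_T^j(f_1,f_2)\|_{1}\lesssim2^{j\gamma}\|f_1\|_1\|f_2\|_1$.
\end{lemma}

We first deduce the local estimate from these two lemmas.

\begin{proposition}\label{local}
If $q_i\le p_i<\infty$ for $i=1,2$ and $p\le1$, then
\[
\|\M_T(f_1,f_2)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
If moreover $f_1$ or $f_2$ has integral zero on every dyadic cube of side $2^{-m}$, where $m\ge1$, then the right side may be multiplied by $2^{-\epsilon m}$, with $\epsilon=\frac13\min\{1,\eta\}$.
\end{proposition}

\begin{proof}
Put $m=0$ if no cancellation is assumed. We claim that
\begin{equation}\label{cube}
\|\M_T(f_1,f_2)\|_{L^1(I)}\lesssim2^{-\epsilon m}\|f_1\|_{L^{q_1}(7I)}\|f_2\|_{L^{q_2}(7I)} .
\end{equation}
Replacing $f_i$ by $f_i\chi_{7I}$ does not change the left side. It also preserves the cancellation, since $7I$ is a union of dyadic unit cubes. So assume that $f_i$ is supported in $7I$ and $\|f_i\|_{q_i}=1$. Then $\|f_i\|_1\lesssim1$.

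Define $r_i\in[1,2]$ by $1/q_i'=\theta/r_i'$, that is, $1/q_i=(1-\theta)+\theta/r_i$. For a simple function $t:I\to T$, the bilinear operator $\A^j_{t(x)}(f_1,f_2)(x)$ obeys the bounds of both lemmas. Apply the bilinear Riesz--Thorin theorem with target $L^1(I)$, and take the supremum over $t(\cdot)$. This gives
\[
\|\M^j_T(f_1,f_2)\|_{L^1(I)}\lesssim2^{j(1-\theta)\gamma}\,2^{j\theta(1-d/r_1'-d/r_2')}=2^{-\eta j}
\]
for $j\ge1$. For $j=0$ the same bound follows from Lemma~\ref{growth}. By \eqref{deco}, this proves \eqref{cube} for $m=0$.

Suppose now that $m\ge1$ and that $f_1$, say, has the cancellation. On each dyadic cube of side $2^{-m}$ in the variable $y$, subtract from the kernel of $\A_t^j$ its value at the center. The Lipschitz bound gives $\M_T^j(f_1,f_2)\lesssim2^{2j-m}$ everywhere. The left side of \eqref{cube} is therefore at most a constant times
\[
\sum_{j\le m/3}2^{2j-m}+\sum_{j>m/3}2^{-\eta j}\lesssim2^{-\epsilon m},
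\]
which proves the claim.

Since $p\le1$ and $p_i\ge q_i$, H\"older's inequality on $I$ and on $7I$ turns \eqref{cube} into
\[
\int_I\M_T(f_1,f_2)^p\lesssim2^{-\epsilon mp}\Big(\int_{7I}|f_1|^{p_1}\Big)^{p/p_1}\Big(\int_{7I}|f_2|^{p_2}\Big)^{p/p_2}.
\]
Sum over $I$, using H\"older's inequality with $\frac p{p_1}+\frac p{p_2}=1$ and the bounded overlap of the cubes $7I$.
\end{proof}

\subsection{Proof of Lemma~\ref{decay}}
Let $S_\tau f(x)=\int e^{-i\tau|x-y|^2}f(y)\,dy$. Inserting $\psi_j(u)=\frac1{2\pi}\int\widehat\psi(2^{-j}\tau)e^{i\tau u}\,d\tau$ in the definition of $\A^j_t$ gives
\[
\A_t^j(f_1,f_2)(x)=\frac1{2\pi}\int_\R e^{i\tau t^2}\,\widehat\psi(2^{-j}\tau)\,S_\tau f_1(x)\,S_\tau f_2(x)\,d\tau .
\]
The modulus of the integrand does not depend on $t$. Expanding $|x-y|^2$ shows that $|S_\tau f(x)|$ is the modulus of the Fourier transform of $e^{-i\tau|\cdot|^2}f$ at $-2\tau x$. By the Hausdorff--Young inequality,
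\[
\|S_\tau f\|_{r'}\lesssim|\tau|^{-d/r'}\|f\|_r,\qquad1\le r\le2 .
\]
Put $\kappa=d/r_1'+d/r_2'\in[0,d]$. Since $|I|=1$ and $1/r_1'+1/r_2'\le1$, H\"older's inequality yields
\[
\|\M_T^j(f_1,f_2)\|_{L^1(I)}\lesssim\|f_1\|_{r_1}\|f_2\|_{r_2}\int_\R|\widehat\psi(2^{-j}\tau)|\,|\tau|^{-\kappa}\,d\tau .
\]
The last integral equals $C2^{j(1-\kappa)}$. Here $C<\infty$ because $\widehat\psi$ is a Schwartz function and $\widehat\psi(\tau)=O(|\tau|^d)$. \qed

\subsection{Proof of Lemma~\ref{growth}}
Let $w(s)=\sup_{t\in T}|\psi_j(t^2-s)|$. This function is $O(2^j)$ and vanishes for $s>5$. By \eqref{cover} it is supported in $O(2^{j\gamma})$ intervals of length $O(2^{-j})$, so $\int w\lesssim2^{j\gamma}$. For fixed $y,z$ we have
\[
|x-y|^2+|x-z|^2=2\big|x-\tfrac{y+z}2\big|^2+\tfrac12|y-z|^2 .
\]
Polar coordinates about $\frac{y+z}2$ give, since $d\ge2$,
\[
\int_{\R^d}w\big(|x-y|^2+|x-z|^2\big)\,dx=C\int_0^5w\big(s+\tfrac12|y-z|^2\big)\,s^{\frac d2-1}\,ds\lesssim2^{j\gamma}.
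\]
Multiply by $|f_1(y)f_2(z)|$ and integrate in $y$ and $z$. \qed

\section{Estimate for the global maximal operator: Proof of Theorem~\ref{main}}\label{sec:global}

The passage to all scales is contained in the following inequality.

\begin{proposition}\label{global}
Let $(q_1,q_2)\in[1,2]^2$ satisfy \eqref{range}. There is a constant $C$ such that
\[
|\{\M_E(f_1,f_2)>C\}|\le C\big(|\{M_{q_1}f_1>1\}|+|\{M_{q_2}f_2>1\}|\big).
\]
\end{proposition}

Granting this, we prove the positive assertions of Theorem~\ref{main}. The negative ones are proved in Section~\ref{example}. Let $u^*$ be the decreasing rearrangement of $u$, so that $\|u\|_{L^{p,r}}=\|s^{1/p}u^*(s)\|_{L^r(ds/s)}$. By symmetry we may assume $p_1\le p_2$. We postpone the case $d=2$, $p_1=1$, $p_2>2$.

In all other cases the pair $(\min\{p_1,2\},\min\{p_2,2\})$ still satisfies \eqref{range}. Indeed, nothing changes if $p_2\le2$. If $p_2>2$, the new left side exceeds $1$, because $d\ge3$ or $p_1>1$. Since \eqref{range} is an open condition, there is a pair $(q_1,q_2)\in[1,2]^2$ satisfying it, with $q_i<p_i$ if $p_i>1$ and $q_i=1$ if $p_i=1$.

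Let $s>0$ and $\alpha_i>(M_{q_i}f_i)^*(s)$, so that $|\{M_{q_i}f_i>\alpha_i\}|\le s$. Proposition~\ref{global}, applied to $f_1/\alpha_1$ and $f_2/\alpha_2$, gives $|\{\M_E(f_1,f_2)>C\alpha_1\alpha_2\}|\le2Cs$. Hence
\begin{equation}\label{rearr}
\M_E(f_1,f_2)^*(2Cs)\le C\,(M_{q_1}f_1)^*(s)\,(M_{q_2}f_2)^*(s).
\end{equation}
Part (1) follows from H\"older's inequality on $(0,\infty)$, since $M_{q_i}$ is bounded on $L^{p_i}$. If $p_1=1$, then $p_2>1$ by \eqref{range}, and $(M_1f_1)^*(s)\lesssim\|f_1\|_1/s$. Thus
\[
s^{1/p}\,\M_E(f_1,f_2)^*(2Cs)\lesssim\|f_1\|_1\,s^{1/p_2}(M_{q_2}f_2)^*(s).
\]
This gives part (2), because $M_{q_2}$ is bounded on $L^{p_2,r}$ by the Marcinkiewicz theorem. If $E$ lies in a compact subset of $(0,\infty)$, only finitely many $E_k$ are nonempty. The strong bound in part (3) then follows from Proposition~\ref{local} by scaling.

Finally, let $d=2$, $p_1=1$ and $2<p_2<\infty$. Here we argue as in \cite{JL,V}. By \eqref{slicing},
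\[
\M_E(f_1,f_2)(x)\lesssim\Big(\sup_{t\in E}t^{-2}\int_{B(x,t)}|f_1|\Big)\,M_{full}|f_2|(x).
\]
The first factor is $O(M_1f_1(x))$, and $(uv)^*(2s)\le u^*(s)v^*(s)$. So \eqref{rearr} holds with $M_{full}|f_2|$ in place of $M_{q_2}f_2$. By Bourgain's theorem and interpolation, $M_{full}$ is bounded on $L^{p_2,r}$, and part (2) follows as before. If $E$ lies in a compact subset of $(0,\infty)$, the first factor has $L^1$ norm $O(\|f_1\|_1)$, and H\"older's inequality gives the strong bound.

\subsection{Proof of Proposition~\ref{global}}
Let $U_i=\{M_{q_i}f_i>1\}$. Let $\mathcal J_i$ be the family of maximal dyadic cubes on which the mean of $|f_i|^{q_i}$ exceeds $1$. These cubes are disjoint and lie in $U_i$, and on each of them that mean is at most $2^d$. Write $f_i=g_i+h_i$, where
\[
h_i=\sum_{l\in\Z}h_i^l,\qquad h_i^l=\sum_{J\in\mathcal J_i,\ \ell(J)=2^{-l}}\Big(f_i-\frac1{|J|}\int_Jf_i\Big)\chi_J ,
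\]
and $\ell(J)$ is the side length. Then $h_i^l$ has integral zero on every dyadic cube of side $2^{-l}$, and
\begin{equation}\label{CZ}
\|g_i\|_\infty\le2^d,\qquad\sum_l\|h_i^l\|_{q_i}^{q_i}\lesssim\sum_{J\in\mathcal J_i}|J|\le|U_i| .
\end{equation}
Let $\mathcal F$ be the union of $U_1$, $U_2$ and the closed cubes $5J$ with $J\in\mathcal J_1\cup\mathcal J_2$. Then $|\mathcal F|\lesssim|U_1|+|U_2|$.

\subsubsection*{Terms containing a good function}
Outside $\mathcal F$ we have $M_{HL}f_i\le M_{q_i}f_i\le1$. By \eqref{trivial}, each term on the right of
\[
\A_t(f_1,f_2)-\A_t(h_1,h_2)=\A_t(f_1,g_2)+\A_t(g_1,f_2)-\A_t(g_1,g_2)
\]
is $O(1)$ there, uniformly in $t$. Define $q\le1$ by $\frac1q=\frac1{q_1}+\frac1{q_2}$. By Chebyshev's inequality it remains to prove
\begin{equation}\label{bad}
\int_{\R^d\setminus\mathcal F}\M_E(h_1,h_2)^q\lesssim|U_1|+|U_2| .
\end{equation}

\subsubsection*{The term with two bad functions}
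Let $x\notin\mathcal F$ and $t\in E_k$. If $l\le k$, the distance from $x$ to the support of $h_i^l$ exceeds $2\cdot2^{-l}\ge t$, so $h_i^l$ does not contribute to $\A_t(h_1,h_2)(x)$. Expanding both inputs by bounded convergence, we obtain
\[
\M_E(h_1,h_2)(x)\le\sum_{m_1,m_2\ge1}\ \sum_{k\in\Z}\M_{E_k}\big(h_1^{k+m_1},h_2^{k+m_2}\big)(x).
\]
Proposition~\ref{local} with $p_i=q_i$ gives, after a dilation by $2^k$,
\[
\big\|\M_{E_k}\big(h_1^{k+m_1},h_2^{k+m_2}\big)\big\|_q\lesssim2^{-\epsilon\max\{m_1,m_2\}}\|h_1^{k+m_1}\|_{q_1}\|h_2^{k+m_2}\|_{q_2}.
\]
Since $\|\cdot\|_q^q$ is subadditive, the left side of \eqref{bad} is at most a constant times
\[
\sum_{m_1,m_2\ge1}2^{-\epsilon q\max\{m_1,m_2\}}\sum_{k\in\Z}\|h_1^{k+m_1}\|_{q_1}^q\|h_2^{k+m_2}\|_{q_2}^q .
\]
By H\"older's inequality and \eqref{CZ}, the sum in $k$ is $\lesssim|U_1|^{q/q_1}|U_2|^{q/q_2}\le|U_1|+|U_2|$. The sum in $m_1,m_2$ converges, and \eqref{bad} follows. \qed

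\subsection{Example}\label{example}
We adapt the construction of Vergara \cite{V} to a general set of radii. Let $p_1=1$ and $p_2<\infty$, and suppose that $E$ lies in no compact subset of $(0,\infty)$. For every $n$ there are $t_1,\dots,t_n\in E$ with $t_{\nu+1}\ge2t_\nu$. Put
\[
f_1=t_1^{-d}\chi_{B(0,t_1/4)},\qquad f_2=\max_{1\le\nu\le n}t_\nu^{-d/p_2}\chi_{B(0,2t_\nu)} .
\]
Then $\|f_1\|_1\approx1$ and $\|f_2\|_{p_2}\lesssim n^{1/p_2}$.

Let $|x|<t_\nu/2$. Then $f_2\ge t_\nu^{-d/p_2}$ on $B(x,t_\nu)$, and $y\mapsto f_1(x-t_\nu y)$ is supported in $|y|\le\frac34$. So \eqref{slicing} gives
\[
\A_{t_\nu}(f_1,f_2)(x)\gtrsim t_\nu^{-d}\,t_\nu^{-d/p_2}=t_\nu^{-d/p}.
\]
With $v_\nu=|B(0,t_\nu/2)|$, it follows that $s^{1/p}\M_E(f_1,f_2)^*(s)\gtrsim1$ on each of the $n$ disjoint intervals $(v_\nu/2,v_\nu)$. Hence $\|\M_E(f_1,f_2)\|_{L^{p,r}}\gtrsim n^{1/r}$, and a bound $L^1\times L^{p_2}\to L^{p,r}$ forces $r\ge p_2$. This excludes $r=p$ and completes the proof of Theorem~\ref{main}. \qed

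\section{Proof of Theorem~\ref{main2}}\label{sec:line}

We apply H\"older's inequality on dyadic arcs, as is done for $\M_{full}$ in \cite{BCSS}. Fix $\gamma>\beta$ with $p_1,p_2>2\gamma$. For $0<\delta\le1$ let
\[
\mathcal N_\delta f(x)=\sup_{t\in E}\frac1\delta\int_{|r-1|\le\delta}|f(x-tr)|\,dr .
\]
The next lemma takes the place of the shifted maximal function estimate in \cite{CSS}.

\begin{lemma}\label{shift}
For $1<s\le\infty$, we have $\|\mathcal N_\delta f\|_s\lesssim\big(\delta^{-\gamma}\log\frac2\delta\big)^{1/s}\|f\|_s$.
\end{lemma}

Assume the lemma and let $f_1,f_2\ge0$. Parametrize the circle by $(\cos\omega,\sin\omega)$. Reflecting or interchanging the inputs, we need only treat the arc $|\omega|\le1$. Since $p>1$, there are conjugate exponents $q_1,q_2$ with $1<q_i<p_i$.

For $l\ge0$ let $\Gamma_l=\{2^{-l-1}<|\omega|\le2^{-l}\}$. On $\Gamma_l$ we have $|\sin\omega|\approx2^{-l}$, $\cos\omega\approx1$ and $1-\cos\omega\le4^{-l}$. The substitutions $r=\cos\omega$ and $r=\sin\omega$ give, for $t\in E$,
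\begin{align*}
\int_{\Gamma_l}f_1(x-t\cos\omega)^{q_1}\,d\omega&\lesssim2^{-l}\,\mathcal N_{4^{-l}}(f_1^{q_1})(x),\\
\int_{\Gamma_l}f_2(x-t\sin\omega)^{q_2}\,d\omega&\lesssim2^{-l}\,M_{HL}(f_2^{q_2})(x).
\end{align*}
By H\"older's inequality, the contribution of $\Gamma_l$ to $\M_E(f_1,f_2)$ is at most a constant times $2^{-l}\big(\mathcal N_{4^{-l}}(f_1^{q_1})\big)^{1/q_1}M_{q_2}f_2$. By Lemma~\ref{shift} with $s=p_1/q_1$, its $L^p$ norm is
\[
\lesssim2^{-l}\big((l+1)4^{l\gamma}\big)^{1/p_1}\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
This is summable in $l$ because $p_1>2\gamma$. \qed

\subsection{Proof of Lemma~\ref{shift}}
We use Z\'o's theorem \cite{Zo}: if $\sup_t\|K_t\|_1\le L$ and
\begin{equation}\label{hormander}
\int_{|x|>2|y|}\sup_t|K_t(x-y)-K_t(x)|\,dx\le L\qquad\text{for all }y\ne0,
\end{equation}
then $f\mapsto\sup_t|K_t*f|$ is of weak type $(1,1)$ with constant $O(L)$.

Take a smooth $\phi$ with $\chi_{[-1,1]}\le\phi\le\chi_{[-2,2]}$, and let $K_t(x)=\frac1{t\delta}\phi\big(\frac{x-t}{t\delta}\big)$ for $t\in E$. Then $\|K_t\|_1\le4$ and $\mathcal N_\delta f\le\sup_tK_t*|f|$. By \eqref{cover}, the kernels $K_t$ with $t\in E_k$ are all supported in one subset of $\{|x|\le6\cdot2^{-k}\}$ of measure $O(2^{-k}\delta^{1-\gamma})$. They satisfy
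\[
|K_t(x-y)-K_t(x)|\lesssim2^k\delta^{-1}\min\{1,2^k|y|/\delta\}.
\]
Their contribution to the integral in \eqref{hormander} is therefore $O(\delta^{-\gamma}\min\{1,2^k|y|/\delta\})$, and it is zero if $2^k|y|>6$. Summing in $k$ gives \eqref{hormander} with $L\lesssim\delta^{-\gamma}\log\frac2\delta$. Marcinkiewicz interpolation with the bound $\|\mathcal N_\delta f\|_\infty\le2\|f\|_\infty$ finishes the proof. \qed

\end{document}
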